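\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\kbf}{\mathbf{k}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calR}{\mathcal{R}}

\title{An elementary proof of the shadowing theorems\\ for degenerate billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bolotin showed that nondegenerate collision chains of a degenerate billiard are shadowed by
trajectories of a Hamiltonian system with a weak Newtonian singularity on the scatterer.
His proof rests on a Shilnikov lemma for critical manifolds and is carried out for scatterers
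of codimension at most three. We give an elementary proof which works in every codimension.
The normal momentum is replaced by the velocity at infinity of the osculating Kepler hyperbola.
This lowers the order of the singularity by one, and the required estimates then follow from
Gronwall's inequality.
\end{abstract}

\section{Introduction}

\subsection{Degenerate billiards}

Let $M$ be an $m$-dimensional manifold with a Riemannian metric $\|\cdot\|_0$, a 1-form $w_0$
and a function $W_0$, all smooth.\footnote{Smooth means $C^4$, jointly in the point and in the
parameter $\mu$ introduced below.} Let $g_0^t$ be the flow on $T^*M$ of the Hamiltonian
$$
H_0(q,p)=\frac12\|p-w_0(q)\|_0^2+W_0(q).
$$
We fix an energy $E$ and a smooth submanifold $N$, the scatterer, which is a closed subset of $M$.
Its components may have arbitrary codimensions $d\ge1$.

In the degenerate billiard $(M,N,H_0=E)$ of \cite{B1,B} a particle follows the flow $g_0^t$ and
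bounces elastically off $N$. We record a bounce by the triple $\zeta=(x,p_-,p_+)$, where $x\in N$
and $p_-,p_+\in T_x^*M$ are the momenta before and after it.\footnote{The signs are opposite to
those in \cite{B}.} We call $\zeta$ a \emph{reflection} if
\begin{equation}\label{eq:refl}
H_0(x,p_\pm)=E,\qquad p_+|_{T_xN}=p_-|_{T_xN},\qquad p_+\ne p_- .
\end{equation}
The last requirement is the jump condition. Let $y\in T_x^*N$ be the common restriction of $p_\pm$,
and let $v_\pm$ be the normal components of the two velocities. Then $v_+\ne v_-$, and both vectors
have the same length $\kappa=\kappa(x,y)>0$. Hence reflections form a manifold $\calR$ of dimension
$2(m-d)+2(d-1)=2m-2$.

A \emph{collision orbit} is a trajectory of energy $E$ which has both ends on $N$, is not tangent
to $N$ there, and does not meet $N$ in between. A \emph{collision chain} is a sequence
$\gamma=(\gamma_j)$ of collision orbits in which consecutive orbits are linked by reflections.
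In a finite chain joining $a,b\in M\setminus N$, the first orbit starts at $a$ and the last one
ends at $b$.

\subsection{Systems with Newtonian singularities}

Let the metric, the 1-form and the potential depend smoothly on a small parameter $\mu$, and add
a singular term:
\begin{equation}\label{eq:Hmu}
H_\mu(q,p)=\frac12\|p-w_\mu(q)\|_\mu^2+W_\mu(q)+\mu V(q,\mu).
\end{equation}
Here $V$ is smooth off $N$, and near $N$
$$
V(q,\mu)=-\frac{\phi(q,\mu)}{d_\mu(q,N)},
$$
where $\phi>0$ is smooth and $d_\mu$ is the distance in the metric $\|\cdot\|_\mu$.
We write $g_\mu^t$ for the flow of $H_\mu$ over $M\setminus N$.
For $\mu>0$ the singularity attracts and a trajectory may hit $N$. As in \cite{B}, such a trajectory
is continued by regularization, and the system $(M\setminus N,H_\mu=E)$ is understood in this sense.
A regularization valid for all $d$ is described in section \ref{sec:reg}.

The problem is to find trajectories of this system near a given collision chain.

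\subsection{Examples}

1. In the $n$ center problem with small masses, or with large energy \cite{Kn}, the scatterer is
the set of centers and collision chains are polygons. For the $n$ body problem the same limit gives
the linear billiards of \cite{FKM}.

2. For planets with masses of order $\mu$ moving around the Sun, $H_0$ is a sum of Kepler
Hamiltonians and $N$ is the set of binary collisions of planets; all other collisions are deleted
from $M$. Periodic orbits near collision chains are Poincar\'e's second species solutions \cite{Po}.
For the restricted 3 body problem see \cite{Pe,MN,BM,FNS,BM2,GLS}, and for the nonrestricted plane
problem see \cite{BN1,BN2}.

\section{Shadowing collision chains}

\subsection{The discrete action functional}

We use the nondegeneracy conditions of \cite{B}. An orbit $g_0^t(x,p^0)$, $0\le t\le t^0$, of
energy $E$ is \emph{nondegenerate} if its ends are not conjugate. This means that the end velocities
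are nonzero and that the map
$$
\{p:H_0(x,p)=E\}\times\R\to M,\qquad (p,t)\mapsto\mbox{the base point of }g_0^t(x,p),
$$
has an invertible derivative at $(p^0,t^0)$. Nondegenerate collision orbits come in smooth families
$\gamma_k(x,x')$, parametrized by the ends $(x,x')$ in an open set $D_k\subset N\times N$.
The label $k$ runs over a discrete set $K$. Let $L_k(x,x')=\int_{\gamma_k}p\,dq$. By the first
variation formula, the tangent momenta at the two ends are
\begin{equation}\label{eq:first}
y=-D_1L_k(x,x'),\qquad y'=D_2L_k(x,x').
\end{equation}

The functions $L_k$ define a discrete Lagrangian system (DLS). Its trajectories are the pairs of
sequences $\kbf=(k_j)$, $\xbf=(x_j)$ such that $\xbf$ is a critical point of the formal sum
$\calA(\xbf)=\sum L_{k_j}(x_j,x_{j+1})$, that is,
\begin{equation}\label{eq:DLS}
D_2L_{k_{j-1}}(x_{j-1},x_j)+D_1L_{k_j}(x_j,x_{j+1})=0\qquad\mbox{for all }j.
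\end{equation}
A trajectory is \emph{admissible} if the jump condition holds at every $x_j$. The orbits
$\gamma_j=\gamma_{k_j}(x_j,x_{j+1})$ then form a collision chain. The Hessian $\calA''$ is the
derivative of the left side of (\ref{eq:DLS}) with respect to $\xbf$. Spaces of sequences of vectors
always carry the supremum norm.

An $n$-periodic chain of nondegenerate orbits is \emph{nondegenerate} if $\calA''$ is invertible on
$n$-periodic sequences. For a chain joining $x_0=a$ and $x_{n+1}=b$ the definition is the same, with
variables $x_1,\dots,x_n$. A compact shift invariant set $\Lambda\subset K^\Z\times N^\Z$ of
trajectories is \emph{hyperbolic} if $\calA''$ is invertible on bounded sequences and
$\|(\calA'')^{-1}\|$ is bounded on $\Lambda$. No twist condition is assumed.

\subsection{Main results}

Let $I_{\mu_0}=\{\mu:0<|\mu|<\mu_0\}$. We say that a trajectory $\gamma_\mu$ \emph{shadows} a chain
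$\gamma$ if, with suitable parametrizations,
$$
d_0(\gamma_\mu(t),\gamma(t))\le c\,|\mu\ln|\mu||\qquad\mbox{for all }t,
$$
where $c$ does not depend on $\mu$. The following are Theorems 2.1--2.3 of \cite{B}.

\begin{thm}\label{thm:per}
For every nondegenerate periodic collision chain $\gamma$ there is $\mu_0>0$ such that, for all
$\mu\in I_{\mu_0}$, the system $(M\setminus N,H_\mu=E)$ has a periodic orbit shadowing $\gamma$.
\end{thm}

\begin{thm}\label{thm:join}
For every nondegenerate collision chain $\gamma$ joining $a,b\in M\setminus N$ there is $\mu_0>0$
such that, for all $\mu\in I_{\mu_0}$, the system $(M\setminus N,H_\mu=E)$ has a trajectory from $a$
to $b$ shadowing $\gamma$.
\end{thm}

\begin{thm}\label{thm:hyp}
Let $\Lambda$ be a compact hyperbolic set of admissible trajectories of the DLS. There is $\mu_0>0$
such that, for all $\mu\in I_{\mu_0}$, every chain coming from $\Lambda$ is shadowed by a trajectory
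of the system $(M\setminus N,H_\mu=E)$, with the same constant $c$. The union of these orbits is a
compact hyperbolic invariant set $\Lambda_\mu$ in the energy level.
\end{thm}

The proof also locates the closest approaches to $N$. For a reflection $\zeta$ put
\begin{equation}\label{eq:rho}
\rho(\zeta)=\frac{\phi(x,0)}{\kappa^2}\left(\frac{2\kappa}{\|v_+-v_-\|_0}-\sgn\mu\right).
\end{equation}
In all three theorems, the part of $\gamma_\mu$ which follows a reflection $\zeta$ of the chain
satisfies
\begin{equation}\label{eq:dist}
\min d_\mu(\gamma_\mu(t),N)=|\mu|\rho(\zeta)+O(\mu^2\ln|\mu|).
\end{equation}
Note that $\rho(\zeta)>0$ unless $\mu>0$ and $v_+=-v_-$ (a straight reflection). So if $\mu<0$, or if
there are no straight reflections, the shadowing orbits have no collisions and pass $N$ at distances
between $c_1|\mu|$ and $c_2|\mu|$ with $c_1,c_2>0$, as asserted in \cite{B}.

For a finite scatterer such results go back to Bolotin and MacKay \cite{BM,BM2}, and for the plane
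3 body problem to Bolotin and Negrini \cite{BN1,BN2}. The only proof in the present setting that we
know of is the one in \cite{B}, which covers $d\le3$. There the Levi-Civita or the
Kustaanheimo--Stiefel map turns the singularity into a normally hyperbolic critical manifold.
A boundary value problem near that manifold is solved by the generalized Shilnikov lemma, the main
result of \cite{BN2}, and the pieces are glued by a variational argument.

Near $N$ we solve only initial value problems. At distances $r=O(\mu)$ from $N$ the system is, after
rescaling, a regular perturbation of the Kepler problem. At larger distances one explicit change of
variables reduces the singular force $\mu/r^2$ to a term of order $\mu/r$. Along an escaping orbit
this term has integral $O(\mu\ln|\mu|)$ and its derivative has bounded integral, so Gronwall's
inequality applies.

Several ingredients are classical. Matching a Kepler hyperbola with an unperturbed arc is the
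traditional approach to second species solutions, see Perko \cite{Pe}. Knauf \cite{Kn} compares close
encounters with Kepler scattering in the $n$ center problem. Our change of variables is an instance
of Lagrange's variation of constants, applied to a single osculating element. The regularizing map
is due to Levi-Civita \cite{LC}, see also Moser \cite{Mo}, and the coordinates near $N$ are those of
\cite{B}. The link between a bounded inverse and hyperbolicity is well known, see \cite{AMB}.
Apart from textbook facts, everything we use is proved below.

\section{Proofs}

In this section the main theorems are reduced to a local statement, Theorem \ref{thm:local}, whose
proof occupies section \ref{sec:local}. The letters $c,C$ denote positive constants independent
of $\mu$.

\subsection{Local passage}

For $\zeta=(x,p_-,p_+)\in\calR$ and small $\tau>0$ put
$$
\psi_0^\pm(\zeta)=g_0^{\pm\tau}(x,p_\pm).
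$$
These are the ends of a short billiard trajectory with the single reflection $\zeta$.

\begin{thm}\label{thm:local}
Let $\zeta^0\in\calR$ and let $\tau>0$ be small enough. There are a closed coordinate ball
$Z\subset\calR$ centered at $\zeta^0$ and $\mu_0>0$ with the following property. For every
$\mu\in I_{\mu_0}$ the system $(M\setminus N,H_\mu=E)$ has a $C^1$ family of orbit segments, called
passages, going from $\psi_\mu^-(\zeta)$ to $\psi_\mu^+(\zeta)$, $\zeta\in Z$, such that, uniformly
on $Z$:
\begin{itemize}
\item[\rm(i)] $\psi_\mu^\pm\to\psi_0^\pm$ in $C^1$ as $\mu\to0$.
\item[\rm(ii)] $\psi_\mu^\pm=\psi_0^\pm+O(\mu\ln|\mu|)$ in $C^0$, and the passage shadows the billiard
trajectory from $\psi_0^-(\zeta)$ to $\psi_0^+(\zeta)$.
\item[\rm(iii)] The least distance $d_\mu$ from the passage to $N$ is $|\mu|\rho(\zeta)+O(\mu^2)$.
\item[\rm(iv)] $\psi_\mu^-$ is an immersion into $\{H_\mu=E\}$ transverse to the flow.
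\end{itemize}
\end{thm}

\subsection{Proof of Theorems \ref{thm:per} and \ref{thm:join}}\label{sec:per}

Let $\gamma=(\gamma_j)$, $j\in\Z/n\Z$, be a nondegenerate periodic chain. The orbit $\gamma_j$ leads
from a reflection $\zeta_j^0$ to the reflection $\zeta_{j+1}^0$ in time $t_j$. Apply Theorem
\ref{thm:local} at each $\zeta_j^0$. This gives $\tau_j$, $Z_j$ and $\psi_{j,\mu}^\pm$, and we may
assume that $T_j^0=t_j-\tau_j-\tau_{j+1}>0$.

The point $\psi_{j,0}^-(\zeta_j^0)$ lies over $M\setminus N$ and has nonzero velocity. So it has a
coordinate box $O_j$ in which one of the derivatives $\partial H_\mu/\partial p_i$ does not vanish
for small $\mu$. Let $\pi_j:O_j\to\R^{2m-1}$ forget this coordinate $p_i$. Then $\pi_j$ is a chart on
$O_j\cap\{H_\mu=E\}$ for all small $\mu$. We shrink $Z_j$ so that $\psi_{j,0}^-(Z_j)\subset O_j$.

For a sequence $\Xi=(\zeta_j,T_j)$ close to $\Xi^0=(\zeta_j^0,T_j^0)$ define $\Phi_\mu(\Xi)=(e_j)$ by
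\begin{equation}\label{eq:Phi}
e_j=\pi_{j+1}\,g_\mu^{T_j}\psi_{j,\mu}^+(\zeta_j)-\pi_{j+1}\,\psi_{j+1,\mu}^-(\zeta_{j+1}).
\end{equation}
Clearly $\Phi_0(\Xi^0)=0$. If $\mu\ne0$ and $\Phi_\mu(\Xi)=0$, the end of each passage flows to the
beginning of the next one, so all the passages lie on one orbit of energy $E$.

\begin{lem}\label{lem:inv}
The derivative $D\Phi_0(\Xi^0)$ is invertible, and
$$
\|D\Phi_0(\Xi^0)^{-1}\|\le C(1+\|(\calA'')^{-1}\|).
$$
\end{lem}

\begin{proof}
First consider a single orbit $\gamma_j$. Let $(x,p)$ and $(x',p')$, with $x,x'\in N$, be points of
$\{H_0=E\}$ near its two ends. Let $T$ be near $T_j^0$, and put
$$
e=\pi_{j+1}\,g_0^{T+\tau_j}(x,p)-\pi_{j+1}\,g_0^{-\tau_{j+1}}(x',p').
$$
The map
\begin{equation}\label{eq:link}
(x,p,T,x',p')\mapsto(x,x',e)
\end{equation}
acts between manifolds of equal dimension, since $(m-1)+1+(m-1)=2m-1$. Its derivative at $\gamma_j$
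is injective. Indeed, $\delta e=0$ means that the equality $g_0^{T+\tau_j+\tau_{j+1}}(x,p)=(x',p')$
holds to first order. If also $\delta x=0$ and $\delta x'=0$, nonconjugacy gives $\delta p=0$ and
$\delta T=0$, and then $\delta p'=0$. So $(x,x',e)$ are local coordinates. The set $e=0$ consists of
the collision orbits $\gamma_{k_j}(x,x')$, and on it the tangent momenta $y,y'$ are given by
(\ref{eq:first}).

By (\ref{eq:refl}), a variation $\delta\Xi$ is the same thing as a collection of such variations, one
for each $j$, with $\delta x'_{j-1}=\delta x_j$ and $\delta y'_{j-1}=\delta y_j$. In the coordinates
(\ref{eq:link}) it is therefore a sequence $(\delta x_j,\delta e_j)$ satisfying
$$
(\calA''\delta\xbf)_j=\frac{\partial y_j}{\partial e_j}\,\delta e_j
-\frac{\partial y'_{j-1}}{\partial e_{j-1}}\,\delta e_{j-1},
$$
and $(\delta e_j)=D\Phi_0(\Xi^0)\,\delta\Xi$. Every sequence $(\delta e_j)$ thus determines exactly one
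$\delta\xbf$, hence exactly one $\delta\Xi$, with the stated bound.
\end{proof}

In (\ref{eq:Phi}) the flow $g_\mu^t$ is used only for bounded times and at a fixed positive distance
from $N$, where it is $C^1$ in all its arguments including $\mu$. Let
$C_1\ge\|D\Phi_0(\Xi^0)^{-1}\|$. By (i) and (ii) there are $r,\mu_0>0$ such that
\begin{equation}\label{eq:est}
\|\Phi_\mu(\Xi^0)\|\le C|\mu\ln|\mu||,\qquad
\|D\Phi_\mu(\Xi)-D\Phi_0(\Xi^0)\|\le\frac1{2C_1}
\end{equation}
whenever $\|\Xi-\Xi^0\|\le r$ and $\mu\in I_{\mu_0}$. After decreasing $\mu_0$, the map
$$
\Xi\mapsto\Xi-D\Phi_0(\Xi^0)^{-1}\Phi_\mu(\Xi)
$$
takes this closed ball into itself and has Lipschitz constant $1/2$. So $\Phi_\mu$ has a unique zero
$\Xi_\mu$ in the ball, and
\begin{equation}\label{eq:zero}
\|\Xi_\mu-\Xi^0\|\le 2C_1C|\mu\ln|\mu||,\qquad \|D\Phi_\mu(\Xi_\mu)^{-1}\|\le2C_1 .
\end{equation}
The corresponding orbit is periodic. It shadows $\gamma$ by (\ref{eq:zero}) and (ii), and it satisfies
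(\ref{eq:dist}) by (\ref{eq:zero}) and (iii). This proves Theorem \ref{thm:per}.

For Theorem \ref{thm:join} let $0\le j\le n$ in (\ref{eq:Phi}), and set $\tau_0=\tau_{n+1}=0$.
Let $\zeta_0$ and $\zeta_{n+1}$ run over the spheres of directions at $a$ and $b$. Let
$\psi_{0,\mu}^+(\zeta_0)$ and $\psi_{n+1,\mu}^-(\zeta_{n+1})$ be the points of $\{H_\mu=E\}$ over $a$
and $b$ whose velocities have these directions. In Lemma \ref{lem:inv} the points $x_0=a$ and
$x_{n+1}=b$ are now fixed and carry no condition on the momentum. The rest of the argument is
unchanged. \qed

\subsection{Proof of Theorem \ref{thm:hyp}}

\emph{Existence.} Since $\Lambda$ is compact and shift invariant, the triples $(k_j,x_j,x_{j+1})$
occurring in it form a compact set. Hence the collision orbits form a compact family and, by
admissibility, the reflections form a compact subset of $\calR$. Choose finitely many balls $Z$, each
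with its $\tau,\psi_\mu^\pm,\pi$ as in section \ref{sec:per}, so that the concentric closed balls of
half the radius cover this subset. We take every $\tau$ less than a third of the shortest duration
$t_j$.

A \emph{marking} of a trajectory in $\Lambda$ is a choice, for each $j\in\Z$, of one of these balls
$Z_j$ whose half-ball contains $\zeta_j^0$. Marked trajectories form a compact shift invariant set
$\Lambda'$. For each of them (\ref{eq:Phi}) defines a map $\Phi_\mu$ of bounded sequences.

The component $e_j$ and the map (\ref{eq:link}) involve only the orbit $\gamma_j$ and the marks at its
two ends, and these data range over a compact set. Therefore Lemma \ref{lem:inv} and (\ref{eq:est})
hold with $C,C_1,r,\mu_0$ independent of the marked trajectory. The contraction argument gives zeros
$\Xi_\mu=(\zeta_j,T_j)$ satisfying (\ref{eq:zero}), and hence shadowing orbits satisfying
(\ref{eq:dist}). Let $\Lambda_\mu$ be their union. From now on $\mu\in I_{\mu_0}$ is fixed.

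\medskip\noindent
\emph{Compactness.} If marked trajectories converge, every limit point of their zeros $\Xi_\mu$ in the
product topology solves the limit equation and lies in its closed $r$-ball. By uniqueness, $\Xi_\mu$
depends continuously on the marked trajectory and commutes with the shift. Following each orbit from
the beginning of its passage number $0$ to the beginning of the next one, we obtain $\Lambda_\mu$ as a
continuous image of $\Lambda'\times[0,1]$.

\medskip\noindent
\emph{Hyperbolicity.} By (iv), the maps $\psi_{j,\mu}^-$ parametrize local sections of the flow. Let
$B_j$ be the derivative at $\zeta_j$ of the Poincar\'e map from the $j$-th section to the next one.
Split $\delta e_j$ into components along the section and along the flow. By (\ref{eq:Phi}) these
components are
$$
B_j\delta\zeta_j-\delta\zeta_{j+1},\qquad \delta T_j+l_j(\delta\zeta_j),
$$
for some linear forms $l_j$. By compactness, the splittings, the forms $l_j$ and the matrices
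$B_j^{\pm1}$ are uniformly bounded. So (\ref{eq:zero}) shows that the operator
$$
(\calB\xi)_j=\xi_j-B_{j-1}\xi_{j-1}
$$
is invertible on bounded sequences, with $\|\calB^{-1}\|\le C_2$ for all our orbits.

Fix $i$. Conjugation by the weights $e^{\beta|j-i|}$ changes $\calB$ by an operator of norm $O(\beta)$.
Hence there is $\beta>0$, the same for all orbits and all $i$, such that if $f$ is supported at $i$,
the bounded solution of $\calB\xi=f$ satisfies
\begin{equation}\label{eq:decay}
|\xi_j|\le2C_2e^{-\beta|j-i|}|f_i|.
\end{equation}
Let $E_i^s$ and $E_i^u$ consist of the vectors at place $i$ whose forward, respectively backward,
iterates under the $B_j$ are bounded. These spaces are invariant, and $E_i^s\cap E_i^u=\{0\}$ because
$\calB$ is injective. The equality $f_i=\xi_i-B_{i-1}\xi_{i-1}$ decomposes an arbitrary vector $f_i$
into a vector of $E_i^s$, with forward iterates $\xi_j$, $j\ge i$, and a vector of $E_i^u$, with
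backward iterates $-\xi_j$, $j<i$. So (\ref{eq:decay}) says that the Poincar\'e maps are uniformly
hyperbolic. The times between consecutive sections are bounded above and away from zero, and hence
$\Lambda_\mu$ is a hyperbolic set of the flow. \qed

\section{Passing the singularity}\label{sec:local}

It remains to prove Theorem \ref{thm:local}. Take coordinates $x$ on $N$ near the collision point of
$\zeta^0$, and a frame $n_1,\dots,n_d$ of the normal bundle, depending on $(x,\mu)$ and orthonormal for
$\|\cdot\|_\mu$. Using the exponential map of this metric, define $u\in\R^d$ and the momenta $y,v$ by
$$
q=\exp_x\Big(\sum u_in_i\Big),\qquad p\,dq=y\,dx+v\,du+d\chi,\qquad
\chi=\Big\langle w_\mu(x),\sum u_in_i\Big\rangle .
$$
Then $d_\mu(q,N)=|u|$. With $z=(x,y)$, the Hamiltonian becomes
\begin{gather*}
H_\mu=h(z,u,v,\mu)-\frac{\mu\phi(x,u,\mu)}{|u|},\\
h=\frac12|v|^2+h_0(z,u,\mu)+\langle h_1(z,u,\mu),v\rangle+\langle h_2(x,u,\mu)v,v\rangle,
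\end{gather*}
where $h_2$ is symmetric and
\begin{equation}\label{eq:jets}
h_1=0,\qquad h_2=0,\qquad \partial_uh_2=0\qquad\mbox{at }u=0.
\end{equation}
The first two equalities hold because the frame is normal and orthonormal, and $w_\mu-d\chi$ has no
$du$ component on $N$. For the third, the Gauss lemma gives $h_2u\equiv0$. So at $u=0$ the tensor
$\partial_{u_l}h_2^{ij}$ is symmetric in $i,j$ and skew in $j,l$, and such a tensor vanishes.

The exponential map and $\chi$ are $C^3$. Hence the change of phase variables and the functions
$h_i,\phi$ are $C^2$, jointly with $\mu$. This is all the smoothness we need, and it is enough to prove
the estimates in the new variables.

Put $\phi_0(x)=\phi(x,0,0)$. A reflection is now a triple $\zeta=(z,v_-,v_+)$ with
$$
|v_\pm|=\kappa=\sqrt{2(E-h_0(z,0,0))},\qquad v_+\ne v_- .
$$
We treat the two signs of $\mu$ separately and write $\mu=\sigma\eps$, where $\sigma=\pm1$ and
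$\eps=|\mu|$.

\subsection{Rescaling and regularization}\label{sec:reg}

Put $u=\eps U$, $dt=|u|\,ds$, and
$$
\calH=|U|(H_\mu-E)=|U|\big(h(z,\eps U,v,\sigma\eps)-E\big)-\sigma\phi(x,\eps U,\sigma\eps).
$$
On the level $\calH=0$ the equations of motion in the time $s$ are
\begin{equation}\label{eq:inner}
x'=\eps\,\partial_y\calH,\qquad y'=-\eps\,\partial_x\calH,\qquad
U'=\partial_v\calH,\qquad v'=-\partial_U\calH .
\end{equation}
For $U\ne0$ the right sides are $C^1$ in $(z,U,v,\eps)$, including $\eps=0$.

Near collisions we use the variables
$$
P=v/|v|^2,\qquad Q=|v|^2U-2\langle U,v\rangle v .
$$
Since $U\,dv=Q\,dP$, the form of (\ref{eq:inner}) is preserved. We have
$U=|P|^2Q-2\langle P,Q\rangle P$ and $|U|=|P|^2|Q|$, so
$$
\calH=|Q|\left(\frac12+(h_0-E)|P|^2+\langle h_1,P\rangle
+\frac{\langle h_2P,P\rangle}{|P|^2}\right)-\sigma\phi .
$$
This function is $C^2$ also at $P=0$, $Q\ne0$. Indeed, $U$ is quadratic in $P$, so by (\ref{eq:jets})
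the $C^2$ function $h_2(x,\eps U,\sigma\eps)$ vanishes on $\{P=0\}$ together with its derivatives of
order at most $2$. Its derivatives of order $l\le2$ are therefore $o(|P|^{2-l})$, and the same holds
after multiplication by $P_iP_j/|P|^2$.

For $\sigma=1$ the level $\calH=0$ acquires the collision points $P=0$, $|Q|=2\phi$, and at these
points $P'\ne0$. For $\sigma=-1$ it acquires none. This defines the regularized system. It does not
depend on the frame, since a change of frame rotates $P$ and $Q$ and shifts $y$ by a term linear in
$u\wedge v=\eps\,Q\wedge P$. Its solutions on bounded intervals of $s$ are $C^1$ functions of the
initial point and of $\eps$, up to $\eps=0$.

\subsection{The Kepler problem}

For $\eps=0$ the variable $z$ in (\ref{eq:inner}) is constant, and $(U,v)$ moves along an orbit of
energy $\kappa^2/2$ of the Kepler problem
\begin{equation}\label{eq:kepler}
\dot U=v,\qquad \dot v=-\alpha U/r^3,\qquad r=|U|,
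\end{equation}
with $\alpha=\sigma\phi_0(x)$. The Kepler time is related to $s$ by $d/ds=r\,d/dt$.

Given $v_+\ne v_-$ of length $\kappa$, let $\lambda=2\kappa/|v_+-v_-|\ge1$. The hyperbola with
velocities $v_\pm$ at $\pm\infty$ has eccentricity $\lambda$ and is given by
\begin{equation}\label{eq:hyperbola}
\begin{gathered}
U(s)=\frac{|\alpha|\lambda}{2\kappa^3}
\Big((e^{\kappa s}-\sigma\lambda)v_+-(e^{-\kappa s}-\sigma\lambda)v_-\Big),\\
r(s)=\frac{|\alpha|}{\kappa^2}(\lambda\cosh\kappa s-\sigma),\qquad v(s)=U'(s)/r(s).
\end{gathered}
\end{equation}
To check this, note that $|U|=r$ because $\langle v_+,v_-\rangle=\kappa^2(1-2/\lambda^2)$, and that
both functions $f=e^{\pm\kappa s}-\sigma\lambda$ satisfy $rf''-r'f'=-\alpha f$. For $\sigma=\lambda=1$
the orbit is radial and bounces back at $s=0$. The variables $P,Q$ are continuous there, so it is an
orbit of the regularized system. In all cases $\min r=\rho(\zeta)$, see (\ref{eq:rho}).

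\begin{lem}\label{lem:vhat}
For an orbit of (\ref{eq:kepler}) with $\alpha\ne0$ and positive energy, the velocity at $+\infty$
equals
\begin{equation}\label{eq:vhat}
\hat v=v-\frac{2\alpha}{r}\,\frac{\omega}{|\omega|^2},\qquad \omega=v+\kappa\theta,
\end{equation}
where $\theta=U/r$ and $\kappa=\sqrt{|v|^2-2\alpha/r}$.
\end{lem}

\begin{proof}
We have $\omega\ne0$ because $|v|\ne\kappa$. Using $r\dot\theta=v-\dot r\theta$ and
$|\omega|^2=2(\kappa^2+\kappa\dot r+\alpha/r)$, we find in turn
$$
r\dot\omega=\kappa\omega-\frac12|\omega|^2\theta,\qquad
\frac{d}{dt}\big(r|\omega|^2\big)=\kappa|\omega|^2,\qquad
\frac{d}{dt}\,\frac{\omega}{r|\omega|^2}=-\frac{\theta}{2r^2}.
$$
Hence $\hat v$ is a first integral. On a radial orbit $\hat v=\kappa\theta$, so a bounce does not change
it. As $t\to+\infty$ we have $r\to\infty$ and $|\omega|\to2\kappa$, so $\hat v-v\to0$.
\end{proof}

By time reversal, the velocity at $-\infty$ is $-\hat v(U,-v)$.

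\subsection{The inner part of a passage}

Let $S>0$ be a large constant, to be chosen in section \ref{sec:outer}. For $\zeta=(z,v_-,v_+)$ near
$\zeta^0$ take the hyperbola (\ref{eq:hyperbola}) and put
$$
\iota^-(\zeta,\eps)=\big(z,\,U(-S),\,\vartheta v(-S)\big),
$$
where the factor $\vartheta=\vartheta(\zeta,\eps)$ is determined by $\calH=0$ and
$\vartheta(\zeta,0)=1$. It exists and is $C^1$ by the implicit function theorem, because
$\partial_\vartheta\calH=|U||v|^2\ne0$ at $\eps=0$.

The inner part of the passage is the solution of (\ref{eq:inner}) on $[-S,S]$ which starts at
$\iota^-(\zeta,\eps)$. Let $\iota^+(\zeta,\eps)$ be its end. This solution is $C^1$ in $(\zeta,\eps)$
and equals (\ref{eq:hyperbola}) for $\eps=0$. So along it
\begin{equation}\label{eq:in}
z(s)=z+O(\eps),\qquad u(s)=O(\eps),\qquad \min|u(s)|=\eps\rho(\zeta)+O(\eps^2).
\end{equation}

For $\eps=0$, the functions $z$, $-\hat v(U,-v)$ and $\hat v(U,v)$ are first integrals, and together
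they form a left inverse of $\zeta\mapsto\iota^-(\zeta,0)$. Hence this map is an immersion transverse
to the flow. By continuity, so is $\zeta\mapsto\iota^-(\zeta,\eps)$ for small $\eps$.

\subsection{The outer parts}\label{sec:outer}

We return to the variables $\xi=(z,u,v)$ and the time $t$. Define $\psi_\mu^\pm(\zeta)$ by following
the flow from $\iota^\pm(\zeta,\eps)$ for time $\pm\tau$. We estimate the forward part $\xi(t)$,
$0\le t\le\tau$. The backward part reduces to it by the substitution $(t,p)\to(-t,-p)$, which only
changes the sign of $w_\mu$.

Put
$$
\theta=u/|u|,\qquad \nu=\mu/|u| .
$$
We write $O_*(1)$ for a fixed $C^1$ function of the variables $(z,u,v,\theta,\nu)$, which will range
over a compact set, and $O_*(\nu)$ for $\nu\,O_*(1)$. Such functions may involve $\mu$, because
$\mu=\nu\langle\theta,u\rangle$. By Hadamard's lemma and (\ref{eq:jets}), both $\phi-\phi_0$ and
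$h_1+2h_2v$ have the form $|u|\,O_*(1)$. So if $X_\mu=(X_\mu^z,X_\mu^u,X_\mu^v)$ is the Hamiltonian
vector field of the regular part $h$, the equations of motion are
\begin{equation}\label{eq:outer}
\begin{aligned}
\dot z&=X_\mu^z(\xi)+O_*(\nu),\\
\dot u&=X_\mu^u(\xi)=v+|u|\,O_*(1),\\
\dot v&=X_\mu^v(\xi)-\mu\phi_0(x)\,u/|u|^3+O_*(\nu).
\end{aligned}
\end{equation}

\medskip\noindent
\emph{Step 1: the orbit escapes.} Write $\zeta^0=(z^0,v_-^0,v_+^0)$. Let $\Gamma$ be the convex cone of
vectors making an angle at most $\pi/6$ with $v_+^0$, and let $\Omega$ be the set
$$
|z-z^0|\le\delta,\qquad |v-v_+^0|\le\delta,\qquad |u|\le\delta,\qquad |\nu|\le\delta,\qquad u\in\Gamma .
$$
Fix a small $\delta>0$. Then on $\Omega$ the vector $\dot u$ is close to $v_+^0$. So it lies in the
interior of $\Gamma$, and $d|u|/dt\ge c$. Moreover $|\dot\xi|\le C(1+\eps/|u|^2)$. As long as a solution
is in $\Omega$, it follows that $u$ cannot leave $\Gamma$, that $|\nu|$ decreases, and that
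$$
|u(t)|\ge|u(0)|+ct,\qquad |\xi(t)-\xi(0)|\le C(t+|\nu(0)|).
$$
These constants do not depend on $S$. Now choose $S$ so large that, on the hyperbola of $\zeta^0$, the
point $U(S)$ is interior to $\Gamma$, while $|v(S)-v_+^0|$ and $(1+C)/|U(S)|$ are less than $\delta/4$.
We require the same for the backward part. Our solution has $|\nu(0)|=1/|U(S)|+O(\eps)$. Hence for
small $\tau$, $Z$ and $\mu_0$ it stays in $\Omega$ for $0\le t\le\tau$, the distance $|u(t)|$
increases, and
\begin{equation}\label{eq:escape}
|u(t)|\ge c(t+\eps).
\end{equation}

\medskip\noindent
\emph{Step 2: the Kepler force is removed.} Define $\hat v$ by (\ref{eq:vhat}) with $u$ in place of $U$
and with $\alpha=\mu\phi_0(x)$. Then $\alpha/|u|=\nu\phi_0(x)$, and $\omega$ is bounded away from zero
on $\Omega$. Therefore
$$
\hat v=v+\nu G(x,\theta,v,\nu),\qquad G\in C^2 .
$$
We may assume $\delta$ was chosen so small that $v\mapsto\hat v$ is invertible. Then
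$v=\hat v+O_*(\nu)$, and the symbol $O_*$ has the same meaning in the variables $\xi$ and
$\eta=(z,u,\hat v)$. We claim that
\begin{equation}\label{eq:key}
\dot\eta=X_\mu(\eta)+R,\qquad R=O_*(\nu).
\end{equation}

To see this, split the vector field (\ref{eq:outer}) into the Kepler field
$(0,v,-\mu\phi_0u/|u|^3)$ and a remainder. By Lemma \ref{lem:vhat}, the derivative of $\hat v$ along
the Kepler field is zero. The $u$-component of the remainder is $|u|\,O_*(1)$. So along the remainder
the derivatives of $x,\theta,v$ are $O_*(1)$, and the derivative of $\nu$ is $O_*(\nu)$. The derivative
of $\nu G$ is then $O_*(\nu)$, and
$$
\frac{d\hat v}{dt}=X_\mu^v(\xi)+O_*(\nu).
$$
Finally, $X_\mu(\xi)=X_\mu(\eta)+O_*(\nu)$, because $X_\mu$ is a polynomial in $v$ with $C^1$
coefficients. This proves (\ref{eq:key}).

We have $|\partial_u\theta|\le1/|u|$ and $|\partial_u\nu|=|\nu|/|u|$. So by (\ref{eq:escape}) the term
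$R$, regarded as a function of $\eta$ for fixed $\mu$, satisfies along our solution
\begin{equation}\label{eq:R}
|R|\le\frac{C\eps}{t+\eps},\qquad
|DR\,\delta\eta|\le\frac{C\eps}{t+\eps}\left(|\delta\eta|+\frac{|\delta u|}{t+\eps}\right).
\end{equation}

\medskip\noindent
\emph{Step 3: comparison with the billiard.} Formula (\ref{eq:vhat}) involves $\alpha$ and $r$ only
through their ratio, so $\hat v$ is unchanged by the rescaling $u=\eps U$. Hence $\eta(0)$ is a $C^1$
function of $(\zeta,\eps)$, and by Lemma \ref{lem:vhat} its value at $\eps=0$ is $(z,0,v_+)$.
Let $\eta^0(t)=(z^0(t),u^0(t),v^0(t))$ be the solution of $\dot\eta^0=X_0(\eta^0)$ with this initial
value. It is the billiard trajectory leaving the reflection $\zeta$, so
$\eta^0(\tau)=\psi_0^+(\zeta)$.

The field $X_\mu(\eta)$ is $C^1$ in $(\eta,\mu)$. By (\ref{eq:key}), (\ref{eq:R}) and Gronwall's
inequality,
\begin{equation}\label{eq:C0}
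|\eta(t)-\eta^0(t)|\le C\eps+C\int_0^\tau\frac{\eps\,dt'}{t'+\eps}\le C\eps|\ln\eps|,
\qquad 0\le t\le\tau .
\end{equation}
The derivative $Y=\partial_\zeta(\eta-\eta^0)$ satisfies
$$
\dot Y=\big(DX_\mu(\eta)+DR\big)Y+\big(DX_\mu(\eta)-DX_0(\eta^0)\big)\partial_\zeta\eta^0
+DR\,\partial_\zeta\eta^0 .
$$
We estimate the three terms, uniformly in $\zeta\in Z$.
\begin{itemize}
\item The matrix multiplying $Y$ has norm at most $C(1+\eps/(t+\eps)^2)$. The integral of this function
over $[0,\tau]$ is bounded independently of $\eps$.
\item The second term tends to zero uniformly as $\eps\to0$, by (\ref{eq:C0}).
\item We have $u^0(0)=0$ for all $\zeta$, so $|\partial_\zeta u^0(t)|\le Ct$. By (\ref{eq:R}) the third
term is at most $C\eps/(t+\eps)$, and its integral tends to zero.
\end{itemize}
Also $Y(0)\to0$. Gronwall's inequality now gives $Y\to0$ uniformly on $[0,\tau]\times Z$.

At $t=\tau$ we have $|u|\ge c\tau$. So the difference $\psi_\mu^+(\zeta)-\eta(\tau)=O_*(\nu)$ is
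$O(\eps)$ together with its derivative in $\zeta$. This proves (i).

The vectors $\xi$ and $\eta$ have the same position components $x,u$, so (ii) follows from
(\ref{eq:C0}) and (\ref{eq:in}). Since $|u|$ is monotone on the outer parts, (iii) follows from
(\ref{eq:in}). Finally, $\psi_\mu^-$ is the image under $g_\mu^{-\tau}$ of the transverse immersion
$\iota^-$, which gives (iv). Theorem \ref{thm:local} is proved for every $d\ge1$, and with it Theorems
\ref{thm:per}--\ref{thm:hyp}. \qed

\end{document}
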